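\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\ZZ{\mathcal Z}
\def\A{\mathcal A}
\def\GL{\mathop{\rm GL}\nolimits}
\def\Gr{\mathop{\rm Gr}\nolimits}
\def\Fl{\mathop{\rm Fl}\nolimits}
\def\CH{\mathop{\rm CH}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Proof{\noindent{\bf Proof. }}
\def\eop{\hfill$\square$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{{\rm \theenumi}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{rem}
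\newcommand{\rem}{\par\refstepcounter{rem}{\it Remark \arabic{rem}.} }

\begin{document}

\title[Higher levels and quiver Grassmannians]
{Higher levels of modular branching and quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric polynomials in the contents of the removed nodes act on each level
of the restriction of an irreducible $\GL(n)$-module $L_n(\lambda)$ to
$\GL(n-1)$. For any characteristic $p>0$, any $p$-restricted $\lambda$ and any
level, the resulting algebra of operators is proved to be the cohomology ring
of a Grassmannian of submodules of an explicit representation of the cyclic
quiver. This determines the linkage classes occurring in the restriction and
the maximal weights in each of them. It also produces high weight vectors and
irreducible submodules in all levels. The corresponding algebras are found
for tensor products with exterior powers and for induced modules of symmetric
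groups.
\end{abstract}

\maketitle

\section{Introduction}

Kleshchev~\cite{K2} described the $\GL(n-1)$-high weight vectors and the socle
of the first level of an irreducible $\GL(n)$-module $L_n(\lambda)$. When one
node of a given residue is removed or added, the endomorphism algebra that
arises is a truncated polynomial algebra~\cite{K5,BK1}, that is, the cohomology
ring of a projective space. For several nodes of the same residue, Chuang and
Rouquier~\cite{CR} obtained the cohomology ring of a Grassmannian. Much less is
known when the residues differ. Semisimple restrictions are described
in~\cite{BKS}. Shchigolev~\cite{S1} found the high weight vectors that come
from iterating Kleshchev's operators, observed in~\cite{S2} that there are
others, and settled in~\cite{S3} the case where fewer than $p$ nodes are
removed from one row.

The aim of this paper is to find what replaces projective spaces and
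Grassmannians in an arbitrary level, with no assumption on $p$, $n$ or the
residues. A simple rule cuts the residues of the nodes at the bottoms of the
columns of $\lambda$ into strings, and these define a representation $H$ of the
cyclic quiver. We prove that, for $p$-restricted $\lambda$, the symmetric
polynomials in the contents act on the $r$th level of $L_n(\lambda)$ exactly
through the cohomology ring of the variety of $r$-dimensional submodules of $H$
(Theorem~\ref{t:main}). This tells us which linkage classes occur in the
restriction and what their maximal weights are. We also get a criterion for
raising one high weight vector to another (Theorem~\ref{t:raise}) and explicit
irreducible submodules in all levels (Theorem~\ref{t:socle}). Adding nodes is
treated in Theorem~\ref{t:ext} and Corollary~\ref{c:sym}. We do not obtain a
description of all high weight vectors or of the whole socle (see
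Remark~\ref{r:limit}).

Several ideas used below come from elsewhere. The representation $H$ is an
iterated generic extension as in~\cite{DD}. It is a modular counterpart of the
highest derivative multisegment, introduced by Chan~\cite{Chan} for complex
representations of $p$-adic groups. The stratification in Lemma~\ref{l:grass}
is of the kind used in~\cite{CEFR}. The operations on cycles in
Lemma~\ref{l:cycle} are those of the geometric realization of quiver Hecke
algebras~\cite{VV}, compared with the degenerate affine Hecke algebra in the
manner of~\cite{BK2}. The calculation in Lemma~\ref{l:formula} follows Arakawa
and Suzuki~\cite{AS}.

Let $K$ be an algebraically closed field of characteristic $p>0$. We use the
notation of~\cite{BKS,S1}. Thus $U(n)$ is the hyperalgebra of $\GL(n)$, with
divided powers $E_{i,j}^{(m)}$ and $F_{i,j}^{(m)}$ of the matrix units
$X_{i,j}$ and $X_{j,i}$ for $i<j$, and $X^+(n)$ is the set of dominant weights.
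Weights are compared in the dominance order. A weight $\lambda\in X^+(n)$ is
{\it $p$-restricted} if $\lambda_i-\lambda_{i+1}<p$ for $1\le i<n$.

Let $V_n(\lambda)$ be the irreducible $\mathfrak{gl}(n,\Q)$-module with highest
vector $v_\lambda$. Let $\Delta_\Z\subset V_n(\lambda)$ be the lattice generated
from $v_\lambda$ by the divided powers, and let $\nabla_\Z$ be its dual with
respect to the contravariant form. Then $\nabla_n(\lambda)=\nabla_\Z\otimes K$
is the costandard module. Its socle $L_n(\lambda)$ is the image of
$\Delta_\Z\otimes K$, and $f_\lambda$ denotes the image of $v_\lambda$. For any
of these modules $M$, the {\it $r$th level} $M^r$ is the sum of the weight
spaces whose weights have last entry $\lambda_n+r$.

For $\mu\in X^+(n-1)$, we write $\mu\longleftarrow\lambda$ if
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i<n$. By~\cite[Corollary~3.3]{BKS},
$\nabla_n(\lambda)$ has a non-zero $U(n-1)$-high weight vector
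$f_{\mu,\lambda}$ of weight $\mu$ exactly in this case, and it is unique up to a
scalar. For a sequence $b=(b_1,\ldots,b_{n-1})$ of non-negative integers, we put
$E^{(b)}=\prod_iE_{i,n}^{(b_i)}$. Writing $\lambda-\mu$ for
$(\lambda_i-\mu_i)_{i<n}$, we have
\begin{equation}\label{e:raise}
E^{(\lambda-\mu)}f_{\mu,\lambda}\ne0.
\end{equation}
Indeed, some PBW monomial with the factors from $U(n-1)$ on the right raises
$f_{\mu,\lambda}$ to a non-zero multiple of $f_\lambda$, and it can only be
$E^{(\lambda-\mu)}$.

The {\it content} of a node $(i,j)$ is $j-i$, and its {\it residue} is the
content modulo $p$. For $\mu\longleftarrow\lambda$, let $\lambda/\mu$ be the set
of nodes $(i,j)$ with $i<n$ and $\mu_i<j\le\lambda_i$. We number these nodes row
by row from the bottom upwards, and from right to left in each row. The sequence
of their contents is denoted by $c(\lambda/\mu)$. Finally,
$R_r=K[y_1,\ldots,y_r]^{S_r}$, and $\CH(Z)$ is the total Chow group of a scheme
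$Z$ tensored with $K$. Our reference for Chow groups is~\cite{Fulton}.

\section{Strings}

By a {\it quiver module} we mean a finite dimensional $\Z/p\Z$-graded vector
space $H=\bigoplus H_i$ with a nilpotent operator $x$ of degree $1$. A {\it
string} is a sequence of residues of the form $S=(i,i-1,\ldots,i-t+1)$, where
the length $|S|=t$ may exceed $p$. The quiver module $M(S)$ has a basis
$u_1,\ldots,u_t$ of these degrees with $xu_1=0$ and $xu_k=u_{k-1}$ for $k>1$.
Its submodules correspond to initial parts of $S$ and its quotients to final
parts. Therefore $\dim\Hom(M(S),M(S'))$ is the number of non-empty final parts
of $S$ that are initial parts of $S'$.

In this section and the next, we fix a sequence of integers
$c=(c_1,\ldots,c_h)$.

\begin{definition}\label{d:strings}
The strings of $c$ are built by reading $c_1,\ldots,c_h$ modulo $p$. The residue
$c_k$ is appended to a longest string ending in $c_k+1$ among those already
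built. If there is no such string, then $c_k$ begins a new one.

For a family $\beta=(\beta_i)_{i\in\Z/p\Z}$ of non-negative integers,
$N_\beta(c)$ is the number of ways to choose an initial part, possibly empty, of
every string of $c$ so that each residue $i$ is chosen $\beta_i$ times in total.
\end{definition}

We grade the space $\C^h$ with basis $e_1,\ldots,e_h$ by $\deg e_k=c_k+p\Z$. Let
$\X$ be the space of strictly upper triangular operators of degree $1$ on it.
The coordinates on $\X$ are the entries $x_{k,l}$ with $k<l$ and
$c_k\equiv c_l+1\pmod p$. Let $\F=\C(\X)$, and let $H(c)$ be the quiver module
$\F^h$ given by the generic point of $\X$.

\begin{lemma}\label{l:strings}
$H(c)\cong\bigoplus M(S)$ over $\F$, where $S$ runs over the strings of $c$.
\end{lemma}
\Proof By induction, the span $H'$ of $e_1,\ldots,e_{h-1}$ has such a
decomposition, which does not involve the variables $x_{k,h}$. Let
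$t_1,\ldots,t_m$ be the generators of the summands whose strings end in $c_h+1$,
with $t_1$ belonging to a longest one. They form a basis of $H'_{c_h+1}$ modulo
$xH'_{c_h}$. After subtracting an element of $H'_{c_h}$ from $e_h$, we have
$xe_h=\sum\alpha_jt_j$. All $\alpha_j$ are non-zero, since the $x_{k,h}$ are
independent variables. If $m=0$ then $e_h$ spans a new summand. Otherwise we
may replace $t_1$ by $xe_h$, because any power of $x$ that kills $t_1$ kills
every $t_j$. \eop

For a quiver module $H$, let $\Gr_\beta(H)$ be the projective scheme of
submodules $A\subset H$ with $\dim A_i=\beta_i$, and let $\A_i$ be the
tautological bundles on it. Let $\Gr_r(H)$ be the disjoint union of these
schemes over $\sum\beta_i=r$. We let $g\in R_r$ act on $\CH(\Gr_\beta(H))$ by
substituting for $y_1,\ldots,y_r$ the elements $i+z$, where $i\in\Z/p\Z$ and $z$
runs over the Chern roots of $\A_i$. We put
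$$
\langle\gamma,g\rangle=\deg(g\cap\gamma)\in K
\qquad\mbox{for }\gamma\in\CH(\Gr_r(H)).
$$
Each $\beta$ is a point of $\mathop{\rm Spec}R_r$. The completion of $R_r$ at
this point is the ring of power series in the elementary symmetric functions of
$p$ separate groups of variables, of sizes $\beta_i$. So by the Chinese
remainder theorem, any family of polynomials in the Chern classes of the
$\A_i$, one for each $\beta$, is the action of some $g\in R_r$.

\begin{lemma}\label{l:grass}
Let $H$ be a direct sum of modules $M(S)$ over a field, and let $N_\beta$ be
defined from these strings as in Definition~\ref{d:strings}. Then
$\Gr_\beta(H)$ is paved by $N_\beta$ affine spaces,
$\dim\CH(\Gr_\beta(H))=N_\beta$, and the pairing embeds $\CH(\Gr_r(H))$ into the
dual space of $R_r$.
\end{lemma}
\Proof By the remark before the lemma, we may consider one $\beta$ at a time. We
use induction on $\dim H$. Write $H=T\oplus H'$, where $T$ corresponds to a
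longest string, say of length $t$. Let $u_1$ span the socle of $T$, let $i$ be
its degree, and let $\phi$ be the coordinate function of $u_1$ on $H$.

The submodules containing $u_1$ form a closed subscheme $Z$ of $\Gr_\beta(H)$.
It is a Grassmannian of submodules of $H/\langle u_1\rangle$, with the same
tautological Chern classes. A submodule in the complement $O$ meets $T$
trivially. So it is the graph of a homomorphism $A'\to T$, where
$A'\in\Gr_\beta(H')$. Since $x^tA'=0$, composition with $\phi$ identifies
$\Hom(A',T)$ with $(A'_i)^*$. Thus $O$ is the total space of the bundle
$\A_i^*$ over $\Gr_\beta(H')$. Vector bundles over affine spaces are trivial,
and the numbers $N_\beta$ satisfy the same recursion. This gives the paving. We
also get an exact sequence
$$
\CH(Z)\longrightarrow\CH(\Gr_\beta(H))\stackrel{\rho}{\longrightarrow}
\CH(\Gr_\beta(H'))\longrightarrow0,
$$
where $\rho$ is restriction to $O$ followed by the Gysin isomorphism of the zero
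section.

The functional $\phi$ defines a section of $\A_i^*$ over $\Gr_\beta(H)$. It has
no zeros on $Z$, and on $O$ it is the tautological section. Hence, if $e$ is the
top Chern class of $\A_i^*$, then $e\cap\gamma$ is the direct image of
$\rho(\gamma)$ under the inclusion $\Gr_\beta(H')\subset\Gr_\beta(H)$
(see~\cite[14.1]{Fulton}). Suppose that $\gamma$ is orthogonal to $R_r$. Then so
is $e\cap\gamma$, whence $\rho(\gamma)=0$ by induction. So $\gamma$ comes from
$\CH(Z)$, and is zero by induction again. The inductive hypothesis for $Z$ also
shows that the first map of the sequence is injective, which gives the
dimension. \eop

Let $\Gr_r(c)$ be the complex variety $\Gr_r(\bigoplus M(S))$, where $S$ runs
over the strings of $c$. The same substitution defines a homomorphism
$R_r\to H^*(\Gr_r(c);K)$. We denote its kernel by $J_r(c)$. The closures of the
cells form a basis of the homology of $\Gr_r(c)$, and after extension of scalars
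they span $\CH(\Gr_r(H(c)))$ (see~\cite[Examples~1.9.1 and~19.1.11]{Fulton}).
So Lemmas~\ref{l:strings} and~\ref{l:grass} give the following.

\begin{corollary}\label{c:coh}
We have $R_r/J_r(c)\cong H^*(\Gr_r(c);K)$, and the localization of this algebra
at $\beta$ has dimension $N_\beta(c)$. The ideal $J_r(c)$ is the orthogonal
complement of $\CH(\Gr_r(H(c)))$.
\end{corollary}

\section{Cycles on flag varieties}

Let $s_j$ be the transposition $(j,j+1)$. The operators
$$
T_j=s_j+\partial_j,\qquad\partial_jg=\frac{g-s_jg}{y_j-y_{j+1}},
$$
define an action $\sigma\mapsto T_\sigma$ of $S_h$ on $\Z[y_1,\ldots,y_h]$. This
is the polynomial representation of the degenerate affine Hecke algebra. Over
$\Z$ or over $K$, we put
$$
\delta_\sigma(g)=(T_\sigma g)(c_1,\ldots,c_h).
$$
In the next section, these functionals will appear as matrix coefficients of
raising operators. Here we represent their reductions modulo $p$ by cycles.

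Let $\Fl$ be the variety of complete flags $F$ of graded subspaces of $\C^h$. On
a connected component of $\Fl$, the line bundle $F_k/F_{k-1}$ has a constant
degree $i_k\in\Z/p\Z$. Let $z_k$ be its first Chern class, and let $y_k$ act on
Chow groups as $i_k+z_k$. Consider
$$
\ZZ=\{(x,F)\in\X\times\Fl:xF_k\subset F_{k-1}\mbox{ for all }k\}.
$$
For $\gamma\in\CH(\ZZ)$, let $\langle\gamma,g\rangle$ be the degree of the
restriction of $g\cap\gamma$ to the generic fibre of $\ZZ\to\X$.

The {\it pivot} of a non-zero vector is the largest index of a non-zero
coordinate. For $\sigma\in S_h$, let $\Fl_\sigma$ consist of the flags such that
the vectors of $F_k$ have pivots $\sigma(1),\ldots,\sigma(k)$ for each $k$. It
is an affine space, namely the orbit of a coordinate flag under the group of
upper triangular matrices of degree $0$. Its preimage $\ZZ_\sigma\subset\ZZ$ is
a vector bundle over it. The fibre over the coordinate flag is
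\begin{equation}\label{e:fibre}
\{x\in\X:x_{k,l}=0\mbox{ unless }\sigma^{-1}(k)<\sigma^{-1}(l)\}.
\end{equation}
In particular, $\CH(\ZZ_\sigma)=K[\ZZ_\sigma]$. The union $\ZZ_{\le\sigma}$ of
the $\ZZ_\tau$ with $\tau\le\sigma$ in the Bruhat order is closed, and
$\ZZ_\sigma$ is open in it.

\begin{lemma}\label{l:cycle}
For any $\sigma\in S_h$, there is $\gamma_\sigma\in\CH(\ZZ_{\le\sigma})$ with
non-zero restriction to $\ZZ_\sigma$ such that
$\delta_\sigma(g)=\langle\gamma_\sigma,g\rangle$ for all
$g\in K[y_1,\ldots,y_h]$.
\end{lemma}
\Proof For $\sigma=1$, we take the class of $\ZZ_1\cong\X$. Suppose that
$\gamma_\sigma$ has been constructed and that $\tau=\sigma s_j>\sigma$. Then
$\delta_\tau(g)=\langle\gamma_\sigma,T_jg\rangle$. Let $\gamma$ be the part of
$\gamma_\sigma$ lying over one component of $\Fl$. We shall find $\gamma'$ with
$\langle\gamma',g\rangle=\langle\gamma,T_jg\rangle$ and take the sum of these
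$\gamma'$ for $\gamma_\tau$.

{\it Case $i_j=i_{j+1}$.} Let $\pi$ be the $\mathbb P^1$-bundle that forgets
$F_j$. Since $x$ has non-zero degree, $xF_{j+1}\subset F_{j-1}$ on this part of
$\ZZ$, which is therefore a union of fibres of $\pi$. We have
$\partial_j=-\pi^*\pi_*$ on polynomials in Chern classes and
$T_jg=g+(1-z_j+z_{j+1})\partial_jg$. By the projection formula, we can take
$$
\gamma'=\gamma-\pi^*\pi_*\bigl((1-z_j+z_{j+1})\cap\gamma\bigr).
$$

{\it Case $i_j\ne i_{j+1}$.} Now $D=y_j-y_{j+1}$ acts invertibly, and
$$
T_jg=D^{-1}g+(D-1)D^{-1}s_jg.
$$
Let $\iota$ be the isomorphism onto another component of $\Fl$ that interchanges
the two homogeneous lines of $F_{j+1}/F_{j-1}$. Then $\iota^*g=s_jg$. The
operator $x$ induces a map $a:F_{j+1}/F_j\to F_j/F_{j-1}$, and $\iota$ takes the
locus $a=0$ of $\ZZ$ into $\ZZ$. If $i_j\ne i_{j+1}+1$, then $a=0$ identically
and $D-1$ is invertible. If $i_j=i_{j+1}+1$, then $D-1=z_j-z_{j+1}$ is the first
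Chern class of the line bundle of which $a$ is a section. In that case, we
understand the action of $D-1$ as intersection with the pseudo-divisor $a=0$
(see~\cite[2.3]{Fulton}). With this convention, we can take
$$
\gamma'=D^{-1}\cap\gamma+\iota_*\bigl((D-1)D^{-1}\cap\gamma\bigr).
$$

In both cases, a cell $\ZZ_v$ with $v\le\sigma$ is only moved into
$\ZZ_v\cup\ZZ_{vs_j}$. So $\gamma_\tau$ is supported on $\ZZ_{\le\tau}$, and
only the cell $\ZZ_\sigma$ contributes to its restriction to $\ZZ_\tau$. If this
cell falls under the first case, then $\pi$ maps it isomorphically onto its
image, whose preimage is $\ZZ_\sigma\cup\ZZ_\tau$. If it falls under the second
case, we use~(\ref{e:fibre}). For $i_j\ne i_{j+1}+1$, we get
$\iota(\ZZ_\sigma)=\ZZ_\tau$. For $i_j=i_{j+1}+1$, the section $a$ is the
coordinate $x_{\sigma(j),\sigma(j+1)}$ on the fibre~(\ref{e:fibre}). So its
divisor on $\ZZ_\sigma$ is reduced and is taken by $\iota$ onto $\ZZ_\tau$. In
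all cases, $\gamma_\tau$ restricts to a non-zero multiple of $[\ZZ_\tau]$. \eop

For an $r$-element set $I\subset\{1,\ldots,h\}$, let $Y_I\subset\Gr_r(H(c))$
consist of the submodules with set of pivots $I$. Let $[Y_I]$ be the class of
its closure, which is zero if $Y_I$ is empty. We write $J\le I$ if, for each
$k$, the $k$th smallest element of $J$ does not exceed that of $I$. Let
$\sigma_I$ be the permutation that lists first $I$ and then its complement, both
in increasing order. Let $\delta_I$ be the restriction of $\delta_{\sigma_I}$ to
symmetric polynomials in $y_1,\ldots,y_r$.

\begin{proposition}\label{p:triang}
The classes $[Y_I]$ span $\CH(\Gr_r(H(c)))$. There are scalars $m_{I,J}\in K$
with $m_{I,I}\ne0$ such that
$$
\delta_I(g)=\sum_{J\le I}m_{I,J}\langle[Y_J],g\rangle
\qquad\mbox{for all }g\in R_r.
$$
\end{proposition}
\Proof Let $\Y$ be the scheme of pairs $(x,A)$, where $x\in\X$ and $A$ is an
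$r$-dimensional graded $x$-stable subspace. Let $\Y_I$ be the part of $\Y$ where
$A$ has set of pivots $I$. The map $(x,F)\mapsto(x,F_r)$ takes $\ZZ_{\sigma_I}$
isomorphically onto $\Y_I$. Its inverse builds $F$ from the intersections and
sums of $A$ with the subspaces $\langle e_1,\ldots,e_k\rangle$. Thus the $\Y_I$
pave $\Y$ by affine spaces, and their closures span $\CH(\Y)$. Restriction to
the generic fibre $\Gr_r(H(c))$ is surjective on Chow groups, which proves the
first assertion.

Since $\sigma_I$ is minimal in its coset modulo $S_r\times S_{h-r}$, the cells
$\ZZ_v$ with $v<\sigma_I$ are mapped into $\bigcup_{J<I}\Y_J$. It remains to
push forward $\gamma_{\sigma_I}$. \eop

\begin{definition}\label{d:leading}
A set $I$ is called leading if $[Y_I]$ is not a $K$-linear combination of the
classes $[Y_J]$ with $J<I$.
\end{definition}

We say that $I$ has {\it type} $\beta$ if each residue $i$ occurs $\beta_i$
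times among the $c_k$ with $k\in I$. The classes of the leading sets still span
the Chow group. So there are at least $N_\beta(c)$ leading sets of type $\beta$.

The following test will be useful. Let $A$ and $B$ be the modules $H(c')$ and
$H(c'')$, where $c'$ and $c''$ are the subsequences of $c$ indexed by $I$ and by
its complement. We regard both as modules over $\F$. Let $C(A,B)$ be the
two-term complex whose term of degree $m=0,1$ consists of the linear maps
$A\to B$ of degree $m$, with differential $\phi\mapsto x\phi-\phi x$. Thus
$H^0(C(A,B))=\Hom(A,B)$. The matrix units $e_l\mapsto e_k$ with $l\in I$,
$k\notin I$ and $k<l$ span a subcomplex $C_+$.

\begin{lemma}\label{l:test}
If $H^1(C_+)=0$ and $H^0(C(A,B)/C_+)=0$, then $I$ is leading.
\end{lemma}
\Proof Specialize the operators on $A$ and $B$ to complex matrices for which
both groups still vanish, and let $x\in\X$ be their direct sum. The subspaces
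with set of pivots $I$ are the graphs of the elements of $C_+^0$. Hence the
differential of $\Y_I\to\X$ at $(x,A)$ has kernel $H^0(C_+)$ and cokernel
$H^1(C_+)=0$. So $Y_I$ is non-empty of dimension $d=\dim H^0(C_+)$, and it is
irreducible because $\Y_I$ is.

The tangent space at $(x,A)$ to the fibre of $\Y\to\X$ is $\Hom(A,B)$. By the
second hypothesis, it also has dimension $d$. By semicontinuity of fibre
dimension, the closure of $Y_I$ is an irreducible component of $\Gr_r(H(c))$.
Remove the other components and the closed set $\bigcup_{J<I}Y_J$. On the
non-empty open set that remains, $[Y_I]$ is non-zero and all $[Y_J]$ with $J<I$
vanish. \eop

\section{Removing nodes}

We fix $\lambda\in X^+(n)$, where $n>1$. The level $V_n(\lambda)^r$ is the
direct sum of the modules $V_{n-1}(\nu)$ with $\nu\longleftarrow\lambda$ and
$|\lambda/\nu|=r$. For $g\in\Z[y_1,\ldots,y_r]^{S_r}$, let $\hat g$ be the
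operator on this level that acts on $V_{n-1}(\nu)$ as the scalar
$g(c(\lambda/\nu))$.

\begin{lemma}\label{l:integral}
The operator $\hat g$ preserves $\Delta_\Z^r$ and $\nabla_\Z^r$.
\end{lemma}
\Proof Let $W$ be the dual of the natural lattice for $\GL(n-1)$. The products
$\prod_iF_{i,n}^{(a_i)}$ with $\sum a_i=r$ span a copy of the lattice $D^rW$ of
symmetric tensors. By the PBW theorem, they give a surjection
$\Delta_\Z^0\otimes D^rW\to\Delta_\Z^r$ commuting with $\GL(n-1)$.

Let $\Omega_k$ be the operator $\sum_{a,b<n}X_{a,b}\otimes X_{b,a}$ on
$\Delta_\Z^0\otimes W^{\otimes r}$, acting between the $k$th copy of $W$ and the
product of all the factors before it. Over $\Q$, the eigenvalue of
$1-n-\Omega_k$ is the content of the node removed at the $k$th step. So the
integral operator $g(1-n-\Omega_1,\ldots,1-n-\Omega_r)$ is a scalar on each
isotypic component. Therefore it preserves $\Delta_\Z^0\otimes D^rW$ and induces
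$\hat g$ on $\Delta_\Z^r$. Since $\hat g$ is self-adjoint for the contravariant
form, it also preserves $\nabla_\Z^r$. \eop

Thus $R_r$ acts on $\nabla_n(\lambda)^r$ and on $L_n(\lambda)^r$ by
$U(n-1)$-endomorphisms, which we still denote by $\hat g$. Let
$L_n(\lambda)^\beta$ be the generalized eigenspace belonging to the point
$\beta$. We say that $\nu\longleftarrow\lambda$ has {\it type} $\beta$ if
$\lambda/\nu$ has $\beta_i$ nodes of each residue $i$. Two weights of the same
level have the same type if and only if they have the same multiset of residues
$\nu_i-i+p\Z$. Hence the modules $L_n(\lambda)^\beta$ are the components of the
restriction that belong to the different linkage classes of $\GL(n-1)$.

Now let $\mu\longleftarrow\lambda$, $c=c(\lambda/\mu)$ and $h=|\lambda/\mu|$. We
call $\nu$ {\it intermediate} if $\mu_i\le\nu_i\le\lambda_i$ for all $i<n$. In
that case, let $I(\nu)$ be the set of the numbers of those nodes of
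$\lambda/\mu$ that lie in $\lambda/\nu$, and let $Y_\nu=Y_{I(\nu)}$. For
intermediate weights of the same level, $I(\kappa)\le I(\nu)$ if and only if
$\kappa\ge\nu$. All other sets $Y_I$ are empty. Indeed, if the nodes $k$ and
$k+1$ are in the same row, then $x_{k,k+1}\ne0$, so $x$ takes a vector with
pivot $k+1$ to a vector with pivot $k$.

\begin{lemma}\label{l:formula}
Let $\nu$ be intermediate, $r=|\lambda/\nu|$ and $g\in R_r$. Then
$$
E^{(\lambda-\nu)}\,\hat g\,E^{(\nu-\mu)}f_{\mu,\lambda}=
\prod_{i<n}\binom{\lambda_i-\mu_i}{\lambda_i-\nu_i}\cdot
\delta_{I(\nu)}(g)\,E^{(\lambda-\mu)}f_{\mu,\lambda}.
$$
\end{lemma}
\Proof Up to a scalar, $f_{\mu,\lambda}$ is the reduction of a high weight
vector in $\nabla_\Z$. So it suffices to prove the formula in $V_n(\lambda)$.
Tensoring with a power of the determinant shifts all contents by the same
number, so we may assume $\lambda_n=0$. Let $V=\Q^n$ have basis
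$\xi_1,\ldots,\xi_n$, and put $M=V_n(\mu_1,\ldots,\mu_{n-1},0)\otimes
V^{\otimes h}$. By the Pieri rule, there is a non-zero $S_h$-invariant
homomorphism $\pi:M\to V_n(\lambda)$. Let $\varphi(m)$ be the coefficient of
$v_\lambda$ in $\pi(m)$. Then $\varphi$ vanishes on $\mathfrak n^-M$, where
$\mathfrak n^-$ is spanned by the $X_{a,b}$ with $a>b$.

We number the copies of $V$ from right to left. Let $y_k$ act on $M$ as
$\sum_{a,b\le n}X_{a,b}\otimes X_{b,a}$ between the $k$th copy and the product
of all the factors to its left. These operators commute with each other and with
$\mathfrak{gl}(n)$, and they satisfy
\begin{equation}\label{e:hecke}
g(y)\,s_k=s_k\,(s_kg)(y)+(\partial_kg)(y).
\end{equation}
Let $j_k$ be the row of the $k$th node of $\lambda/\mu$, so that
$j_h\le\cdots\le j_1$. Put
$$
u_\sigma=v_\mu\otimes\xi_{j_{\sigma(h)}}\otimes\cdots\otimes\xi_{j_{\sigma(1)}}.
$$
Since $M=\mathfrak n^-M+v_\mu\otimes V^{\otimes h}$, we have
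$\varphi(u_1)\ne0$.

Write $u_1=w\otimes\xi_i\otimes z$, where $\xi_i$ is the $k$th factor. Then
$y_ku_1=\sum_bX_{i,b}w\otimes\xi_b\otimes z$. The terms with $b>i$ vanish. The
term with $b=i$ is $(j-1)u_1$, where $(i,j)$ is the $k$th node. For $b<i$ we
have $X_{i,b}z=0$, so the corresponding term is congruent to $-u_1$ modulo
$\mathfrak n^-M$. Thus $y_ku_1\equiv c_ku_1$. Together with~(\ref{e:hecke}) and
$u_{\sigma s_k}=s_ku_\sigma$, this gives
\begin{equation}\label{e:phi}
\varphi(g(y)u_\sigma)=\delta_\sigma(g)\varphi(u_1).
\end{equation}

Put $a=\lambda-\nu$, $b=\nu-\mu$ and $a!=\prod a_i!$, and let
$f=\pi(v_\mu\otimes\xi_n^{\otimes h})/h!$. This is a $\mathfrak{gl}(n-1)$-high
weight vector of weight $\mu$, and $E^{(a+b)}f=\pi(u_1)/(a+b)!\ne0$. Write
$u_{\sigma_{I(\nu)}}=w\otimes z$ with $z\in V^{\otimes r}$, and let
$w=\sum w_\kappa$ be the decomposition into $\mathfrak{gl}(n)$-isotypic
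components. The weight of $w_\kappa$ has last entry $0$. So $w_\kappa$ is killed
by all $X_{i,n}$ and is also $\mathfrak{gl}(n-1)$-isotypic of highest weight
$\kappa$. We have $E^{(b)}f=\pi(w\otimes\xi_n^{\otimes r})/(r!\,b!)$, whence
$$
a!\,b!\,E^{(a)}\hat gE^{(b)}f=
\sum_{\kappa\longleftarrow\lambda}g(c(\lambda/\kappa))\,\pi(w_\kappa\otimes z)
=\pi\bigl(g(y_1,\ldots,y_r)(w\otimes z)\bigr).
$$
The last equality holds because the eigenvalues of $y_1,\ldots,y_r$ are the
contents of the last $r$ nodes added. It remains to apply~(\ref{e:phi}). \eop

For any integer sequence $\kappa$ with $\kappa_i\ge\mu_i$ for all $i<n$, we put
$w_\kappa=E^{(\kappa-\mu)}f_{\mu,\lambda}$. The operators $\hat g$ will be used
to turn these vectors into high weight vectors.

\begin{theorem}\label{t:raise}
Let $\mu\longleftarrow\lambda$ and $\lambda_i-\mu_i<p$ for all $i<n$. Consider
the sequences $\kappa$ such that $w_\kappa$ is defined and lies in the $r$th
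level.
\begin{enumerate}
\item\label{t:raise:1} Let $\Gamma$ be a set of such sequences that is closed
upwards, and let $g\in R_r$. Then $\hat gw_\kappa=0$ for all $\kappa\in\Gamma$
if and only if $\langle[Y_\kappa],g\rangle=0$ for all intermediate
$\kappa\in\Gamma$.
\item\label{t:raise:2} Let $\nu$ be intermediate. There is $g\in R_r$ with
$\hat gw_\nu\ne0$ and $\hat gw_\kappa=0$ for all $\kappa>\nu$ if and only if
$I(\nu)$ is leading. For such $g$, the vector $\hat gw_\nu$ is a non-zero
multiple of $f_{\nu,\lambda}$.
\end{enumerate}
\end{theorem}
\Proof We prove~\ref{t:raise:1} by induction on $|\Gamma|$. Let $\nu$ be minimal
in $\Gamma$. We may assume that both conditions hold for
$\Gamma\setminus\{\nu\}$. For $i<n-1$ and $m\ge1$, the vector
$E_{i,i+1}^{(m)}w_\nu$ is zero or a multiple of some $w_\kappa$ with
$\kappa>\nu$. Hence $\hat gw_\nu$ is a $U(n-1)$-high weight vector. It vanishes
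if $\nu$ is not intermediate.

If $\nu$ is intermediate, then the binomial coefficients in
Lemma~\ref{l:formula} are non-zero in $K$. By that lemma and~(\ref{e:raise}),
$\hat gw_\nu=0$ if and only if $\delta_{I(\nu)}(g)=0$. By
Proposition~\ref{p:triang}, this is equivalent to $\langle[Y_\nu],g\rangle=0$.

To get~\ref{t:raise:2}, we apply~\ref{t:raise:1} to the sets $\{\kappa>\nu\}$
and $\{\kappa\ge\nu\}$ and use the embedding of Lemma~\ref{l:grass}. \eop

If $f_{\mu,\lambda}\in L_n(\lambda)$, then every vector $f_{\nu,\lambda}$
obtained in this way lies in $L_n(\lambda)$, so the construction can be
repeated. We can always start from
$\lambda^\downarrow=(\lambda_2,\ldots,\lambda_n)$, since
$f_{\lambda^\downarrow,\lambda}$ is an extremal weight vector.

\begin{theorem}\label{t:main}
Let $\lambda\in X^+(n)$ be $p$-restricted and $c=c(\lambda/\lambda^\downarrow)$.
\begin{enumerate}
\item\label{t:main:1} For every $r$, the annihilator of $L_n(\lambda)^r$ in
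$R_r$ is $J_r(c)$. Thus the image of $R_r$ in $\End_{U(n-1)}L_n(\lambda)^r$ is
isomorphic to $H^*(\Gr_r(c);K)$.
\item\label{t:main:2} $L_n(\lambda)^\beta\ne0$ if and only if $N_\beta(c)\ne0$.
\item\label{t:main:3} If $I(\nu)$ is leading, then
$f_{\nu,\lambda}\in L_n(\lambda)$. In particular, $L_n(\lambda)^\beta$ contains
at least $N_\beta(c)$ linearly independent $U(n-1)$-high weight vectors, and
$L_n(\lambda)$ contains at least $\prod_S(|S|+1)$, where $S$ runs over the
strings of $c$.
\item\label{t:main:4} The maximal weights of the $U(n-1)$-module
$L_n(\lambda)^\beta$ are exactly the maximal elements among the weights
$\nu\longleftarrow\lambda$ of type $\beta$ with $[Y_\nu]\ne0$.
\end{enumerate}
\end{theorem}
\Proof We take $\mu=\lambda^\downarrow$ in Theorem~\ref{t:raise}. The vector
$f_{\mu,\lambda}$ generates $L_n(\lambda)$ and lies in its last level. So it is
killed by all $F_{i,n}^{(m)}$ with $m\ge1$. By the PBW theorem,
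\begin{equation}\label{e:gen}
L_n(\lambda)^r=\sum_\kappa U^-(n-1)\,w_\kappa,
\end{equation}
where $U^-(n-1)$ is generated by the $F_{i,j}^{(m)}$ with $j<n$ and $w_\kappa$
runs over the vectors of level $r$. Therefore $\hat g$ kills $L_n(\lambda)^r$ if
and only if $g$ is orthogonal to all $[Y_\kappa]$. Now~\ref{t:main:1}
and~\ref{t:main:2} follow from Proposition~\ref{p:triang} and
Corollary~\ref{c:coh}. Part~\ref{t:main:3} follows from
Theorem~\ref{t:raise}\ref{t:raise:2}.

To prove~\ref{t:main:4}, choose $g$ that acts as $1$ on $\CH(\Gr_\beta(H(c)))$
and as $0$ for the other types. By~\ref{t:main:1}, $\hat g$ is the projection
onto $L_n(\lambda)^\beta$. Let $\nu$ be a weight of this module.
By~(\ref{e:gen}), $\hat gw_\kappa\ne0$ for some $\kappa\ge\nu$. By
Theorem~\ref{t:raise}\ref{t:raise:1}, there is $\kappa\ge\nu$ of type $\beta$
with $[Y_\kappa]\ne0$. Conversely, if $\kappa$ is maximal among the weights of
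type $\beta$ with $[Y_\kappa]\ne0$, then $I(\kappa)$ is leading. So $\kappa$ is
a weight of $L_n(\lambda)^\beta$ by~\ref{t:main:3}. \eop

\rem For $r=1$, the variety $\Gr_r(c)$ is a disjoint union of projective spaces.
The leading sets correspond to the nodes that begin strings, which are
Kleshchev's normal nodes. If $\beta$ involves only one residue, we get an
ordinary Grassmannian. In general, part~\ref{t:main:1} shows that
$L_n(\lambda)^\beta$ is not semisimple when $N_\beta(c)>1$. Indeed, it then has
a non-zero nilpotent endomorphism, while its socle is multiplicity free.

\medskip

We turn to irreducible submodules. For $\mu\longleftarrow\lambda$, the set
$\lambda/\lambda^\downarrow$ is the union of $\lambda/\mu$ and its complement,
which we denote by $\mu/\lambda^\downarrow$. Let $A$ and $B$ be the quiver
modules of the corresponding two subsequences of
$c(\lambda/\lambda^\downarrow)$. By Lemma~\ref{l:strings}, the number
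$\dim\Hom(A,B)$ is found by counting overlaps of strings.

Consider the pairs of nodes $a\in\lambda/\mu$ and $b\in\mu/\lambda^\downarrow$
such that $b$ lies in a lower row than $a$. Let $d(\lambda,\mu)$ be the number
of these pairs with equal residues, minus the number of those in which the
residue of $b$ is that of $a$ plus $1$.

\begin{theorem}\label{t:socle}
Let $\mu\longleftarrow\lambda$, where $\lambda$ and $\mu$ are $p$-restricted. If
$\dim\Hom(A,B)=d(\lambda,\mu)$, then $L_{n-1}(\mu)$ is a submodule of
$L_n(\lambda)$.
\end{theorem}
\Proof Put $C=C(A,B)$, and let $C_+$ be as in Lemma~\ref{l:test} for $I=I(\mu)$.
The Euler characteristic of $C_+$ is $d(\lambda,\mu)$. Since
$H^0(C_+)\subset H^0(C)$, the hypothesis forces $H^1(C_+)=0$ and
$H^0(C_+)=H^0(C)$. The long exact sequence then gives $H^0(C/C_+)=0$. By
Lemma~\ref{l:test} and Theorem~\ref{t:main}, we have
$f_{\mu,\lambda}\in L_n(\lambda)$. For $n=2$ this finishes the proof, so let
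$n>2$ and $\lambda^\circ=(\lambda_2,\ldots,\lambda_{n-1})$.

We claim that $f_{\lambda^\circ,\mu}\in L_{n-1}(\mu)$. Consider a basis element
of $C$ taking a node $a$ in row $i$ to a node $b$ in row $j$. The content of $b$
minus that of $a$ is congruent to $0$ or $1$ modulo $p$. For $j=i$, this
difference lies between $2-p$ and $-1$, as $\lambda$ is $p$-restricted. For
$j=i-1$, it lies between $2$ and $p-1$, as $\mu$ is $p$-restricted. So these two
cases do not occur. Thus $C_+$ is spanned by the basis elements with $j>i$, and
$C/C_+$ by those with $j\le i-2$.

Let $A^\circ$ be the submodule of $A$ obtained by omitting row $1$, and let
$B^\circ$ be the quotient of $B$ obtained by omitting row $n-1$. Put
$C^\circ=C(A^\circ,B^\circ)$. The natural map $C\to C^\circ$ is surjective with
kernel inside $C_+$. If $C_+^\circ$ is the image of $C_+$, we therefore have
\begin{equation}\label{e:circ}
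H^1(C_+^\circ)=0,\qquad H^0(C^\circ/C_+^\circ)=0.
\end{equation}

The set $\mu/\lambda^\circ$ consists of the nodes of $B^\circ$. Its complement
in $\mu/\mu^\downarrow$ consists of the nodes of $A^\circ$ moved one row up,
which adds $1$ to their contents. Let $C'\supset C'_+$ be the complexes of
Lemma~\ref{l:test} for this pair of sets. The pairing
$(\psi,\phi)\mapsto\mathop{\rm tr}(\psi\phi)$ identifies $C'$ with the dual of
$C^\circ$, with the degrees $0$ and $1$ interchanged and the sign of the
differential changed. The subcomplex $C'_+$ is spanned by the pairs with
$j\le i-2$, so it is the annihilator of $C_+^\circ$. By~(\ref{e:circ}), we get
$H^1(C'_+)=0$ and $H^0(C'/C'_+)=0$. Now the claim follows from
Lemma~\ref{l:test} and Theorem~\ref{t:main} applied to $\mu$.

Let $r=|\lambda/\mu|$. The vector $f_{\mu,\lambda}$ gives a non-zero map from
the Weyl module of highest weight $\mu$ to $L_n(\lambda)^r$. By contravariant
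duality, there is a non-zero map $\eta:L_n(\lambda)^r\to\nabla_{n-1}(\mu)$. Put
$$
w=E_{n-1,n}^{(\lambda_1-\lambda_n-r)}f_{\lambda^\downarrow,\lambda}.
$$
Applying the products $\prod_{i<n-1}E_{i,n-1}^{(b_i)}$ to $w$, we get all the
generators in~(\ref{e:gen}). So $\eta(w)$ generates the image of $\eta$. But $w$
is a $U(n-2)$-high weight vector of weight $\lambda^\circ$. Hence $\eta(w)$ is a
multiple of $f_{\lambda^\circ,\mu}$, and the image of $\eta$ is $L_{n-1}(\mu)$
by the claim. Dualizing once more, we get the required embedding. \eop

For example, let $p=2$ and $\lambda=(4,3,2,2,1,0)$. The residues of
$c(\lambda/\lambda^\downarrow)$ are $0,0,1,1$, so there are two strings $(0,1)$.
For $\beta_0=\beta_1=1$, the Grassmannian is a projective line, and $R_2$ acts
on $L_6(\lambda)^\beta$ through $K[z]/(z^2)$. For $\mu=(3,3,2,1,1)$, both $A$
and $B$ correspond to the string $(0,1)$, and $d(\lambda,\mu)=1$. Thus
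$L_5(\mu)$ is a submodule of $L_6(\lambda)$.

\rem\label{r:limit} The condition of Theorem~\ref{t:socle} is not necessary in
general. Let $p=2$ and $\lambda=(4,3,3,2,2,1,1,0)$. There is a single string
$(0,1,0,1)$, so $\lambda$ is a Jantzen--Seitz weight and the restriction is
semisimple by~\cite{BKS}. By Theorem~\ref{t:main}, it contains $L_7(\mu)$ for
$\mu=(4,3,3,2,1,1,0)$. However, $\dim\Hom(A,B)=1$ and $d(\lambda,\mu)=0$.

\section{Adding nodes}

In this section, $V$ is the natural $\GL(n)$-module with basis
$\xi_1,\ldots,\xi_n$, and the copies of $V$ in a tensor product are numbered
from left to right. On $V_n(\lambda)\otimes V^{\otimes r}$, let $y_k$ act as
$\sum X_{a,b}\otimes X_{b,a}$ between the $k$th copy and the product of all the
factors to its left. An integral symmetric polynomial in $y_1,\ldots,y_r$
preserves the lattices coming from $\Delta_\Z$ and $\nabla_\Z$, and it is a
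scalar on each isotypic component. So $R_r$ acts on
$L_n(\lambda)\otimes\Lambda^rV$. The generalized eigenspaces of this action are
the images of $L_n(\lambda)$ under the translation functors defined by
$\Lambda^rV$.

\begin{theorem}\label{t:ext}
Let $\lambda\in X^+(n)$ be arbitrary and $c=(\lambda_k+1-k)_{k=1}^n$. The
annihilator of $L_n(\lambda)\otimes\Lambda^rV$ in $R_r$ is $J_r(c)$. Thus $R_r$
acts through $H^*(\Gr_r(c);K)$, and the generalized eigenspace belonging to
$\beta$ is non-zero if and only if $N_\beta(c)\ne0$. For every leading set $I$
with $r$ elements, this module has a non-zero $U(n)$-high weight vector of
weight $\lambda+\sum_{k\in I}\varepsilon_k$.
\end{theorem}
\Proof Let $\xi_I$ be the standard basis vectors of $\Lambda^rV$ and put
$w_I=f_\lambda\otimes\xi_I$. These vectors generate the module. For $m\ge1$, the
vector $E_{i,i+1}^{(m)}w_I$ is zero or equals $w_J$ for some $J<I$. If
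$\sum v_J\otimes\xi_J$ is a non-zero high weight vector and $J$ is maximal with
$v_J\ne0$, then $v_J$ is a high weight vector of $L_n(\lambda)$. So a high
weight vector of the same weight as $w_I$ vanishes if and only if its
coefficient at $w_I$ does.

We show that the coefficient of $w_I$ in $gw_I$ is $\delta_I(g)$. This can be
checked over $\Q$. Let $\varphi$ be the functional on
$V_n(\lambda)\otimes V^{\otimes n}$ that projects to
$V_n(\lambda)\otimes\Lambda^nV$ and takes the coefficient of
$v_\lambda\otimes\xi_1\wedge\cdots\wedge\xi_n$. Put
$u_\sigma=v_\lambda\otimes\xi_{\sigma(1)}\otimes\cdots\otimes\xi_{\sigma(n)}$.
As in Lemma~\ref{l:formula}, we have $y_ku_1\equiv c_ku_1$ modulo the image of
$\mathfrak n^-$, on which $\varphi$ vanishes. With the present numbering, the
last term of~(\ref{e:hecke}) changes sign. Since also $\varphi s_k=-\varphi$, we
get $\varphi(g(y)u_\sigma)=\sgn(\sigma)\delta_\sigma(g)$. The required
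coefficient is $\sgn(\sigma_I)\varphi(g(y)u_{\sigma_I})=\delta_I(g)$.

Now the induction in the proof of Theorem~\ref{t:raise} applies. For any set
$\Gamma$ of $r$-element subsets that is closed downwards, it shows that $gw_I=0$
for all $I\in\Gamma$ if and only if $\langle[Y_I],g\rangle=0$ for all
$I\in\Gamma$. The theorem follows from Lemma~\ref{l:grass},
Corollary~\ref{c:coh} and Proposition~\ref{p:triang}. \eop

Finally, let $\lambda$ be a $p$-restricted partition of $d$, let $r\ge1$ and
$n=d+r$, and regard $\lambda$ as an element of $X^+(n)$. Let $D_\lambda$ be the
irreducible $KS_d$-module that corresponds to $L_n(\lambda)$ under the Schur
functor~\cite[Chapter~6]{Green}.

\begin{corollary}\label{c:sym}
For $c$ as in Theorem~\ref{t:ext}, the image of the centre of $KS_n$ in the
endomorphism algebra of
$$
\mathop{\rm Ind}\nolimits_{S_d\times S_r}^{S_n}(D_\lambda\boxtimes\sgn)
$$
is isomorphic to $H^*(\Gr_r(c);K)$. The blocks that occur in this module are
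exactly those whose residue content is obtained from that of $\lambda$ by adding
some $\beta$ with $N_\beta(c)\ne0$.
\end{corollary}
\Proof As $\lambda$ is $p$-restricted, $L_n(\lambda)$ embeds into
$V^{\otimes d}$. Antisymmetrization embeds $\Lambda^rV$ into $V^{\otimes r}$. So
$M=L_n(\lambda)\otimes\Lambda^rV$ is a submodule of $V^{\otimes n}$. The Schur
functor $\Hom_{\GL(n)}(V^{\otimes n},-)$ is exact and takes $M$ to the induced
module. It kills no non-zero submodule of $M$, because $V^{\otimes n}$ is
contravariantly self-dual. Hence it is faithful on the endomorphisms of $M$.

By~\cite{Murphy}, the centre of $KS_n$ consists of the symmetric polynomials in
the Jucys--Murphy elements. On $V^{\otimes n}$, the last $r$ of these elements
are the operators $y_1,\ldots,y_r$. A symmetric polynomial in the first $d$ of
them acts on $L_n(\lambda)$ as its value at the contents of $\lambda$. So the
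centre of $KS_n$ and $R_r$ have the same image in $\End M$. The corollary
follows from Theorem~\ref{t:ext}. \eop

\end{document}
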